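\documentclass[a4paper,final]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\pad}{\diamond}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\set}[2]{\{#1 \mid #2\}}

\begin{document}

\title{A Short Proof of the State Complexity Bounds for Smallest Words and Successors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  {\sffamily\normalsize\bfseries Abstract.} \
  Let $L$ be the language of an $n$-state DFA over an ordered alphabet.
  Fleischer and Shallit proved that two tasks have worst-case state complexity
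  $2^{\Theta(\sqrt{n \log n})}$: recognizing the set $S(L)$ of lexicographically
  smallest words of each length by a DFA or an NFA, and computing successors in
  $L$ by an unambiguous transducer.
  We give a short, self-contained proof of these results.
  For $S(L)$, the obvious subset construction already meets the bound, since few
  of its states are reachable. For successors, it suffices to guess a single set
  of states at each position. One family of binary languages gives both lower
  bounds. The proof also yields the constant in the exponent: each of these
  complexities is $e^{(1+o(1))\sqrt{n \ln n}}$.
\end{abstract}

\section{Introduction}

A natural way to list the words of a language $L$ is to sort them by length, to
break ties lexicographically, and to pass repeatedly from one word to the next.
Two operations arise in this process. One finds the \emph{$L$-successor} of a
given word. The other finds the first word of a given length; these first words
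form a language $S(L)$.

For regular $L$, efficient algorithms for both operations are
known~\cite{AckermanS09,FrancisM23,Makinen97}, and both can be described by
finite-state devices. The language $S(L)$ is
regular~\cite{Sakarovitch83,Shallit94}, and the successor function is computed by
a transducer~\cite{Frougny97}; see also~\cite{AngrandS10}.
The size of these devices was determined by Fleischer and
Shallit~\cite{FleischerS20}. If $L$ has a DFA with $n$ states, then
$2^{\mathcal{O}(\sqrt{n \log n})}$ states suffice for a DFA recognizing $S(L)$
and for an unambiguous transducer computing $L$-successors. Both bounds are tight
up to the constant in the exponent, the first one even for NFA.

Their proof rests on a structure theory for smallest words. These words are
factorized along loops and brought into the form $xy^iz$. Overlapping loops are
compared, redundant triples $(x,y,z)$ are eliminated, and a product automaton is
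built from the remaining ones. The resulting DFA, together with two further kinds
of auxiliary automata, is then used to build the transducer. We know of no other
proof. (We refer throughout to the arXiv version of their paper and have not
consulted the later journal version.)

In this note, we prove all of these bounds without analyzing the shape of
smallest words. To recognize $S(L)$, we keep track of the current state and of
the set of states reached by smaller words of the same length. This subset
construction has up to $n2^n$ states, a bound already noted
in~\cite{FleischerS20}. The new point is that words of any one length reach few
of these states, and that each reachable state is reached by a short word. Both
facts come from the observation that a chain of subsets of an $n$-element set has
at most $n+1$ members. The transducer is written down directly and does not use
this DFA. Its lower bound follows from the one for $S(L)$, and so it holds over a
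binary alphabet and without assuming unambiguity.

Several ingredients are not new. Lemma~\ref{lem:powers} is a weak form of
classical results on powers of relations and on unary
automata~\cite{Chrobak86,Markowsky76,To09}; we include its short proof.
Our transducer performs the test used in the enumeration algorithms
of~\cite{AckermanS09,Makinen97}, and it guesses a right-to-left computation in
the manner of Elgot and Mezei~\cite{ElgotM65}. Padding is taken
from~\cite{AngrandS10,FleischerS20}, and our lower bound languages are a variant
of those in~\cite{FleischerS20}. Apart from textbook facts, the only result used
without proof is Landau's estimate~\eqref{eq:landau}.

\section{Preliminaries}

We fix our notation here and refer to~\cite{HopcroftMU06} for the basics of
automata theory.

\paragraph{Words and Their Order.}
Alphabets are finite, nonempty and totally ordered. We write $u < v$ if $u$ is
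shorter than $v$, or if the two words have equal length and $u$ has the smaller
letter at the first position where they differ.
For $L \subseteq \Sigma^*$, the language $S(L)$ consists of the smallest word of
each nonempty set $L \cap \Sigma^\ell$, and $B(L)$ consists of the largest ones.
The \emph{$L$-successor} of a word $u \in \Sigma^*$ is the smallest $v \in L$
with $u < v$, if there is one.

\paragraph{Automata and Transducers.}
A DFA is written $\A = (Q, \Sigma, {}\cdot{}, q_0, F)$ and has a total transition
function. For $X \subseteq Q$ and $K \subseteq \Sigma^*$, let
$X \cdot K = \set{q \cdot w}{q \in X,\ w \in K}$, and write $q \cdot K$ for
$\{q\} \cdot K$. An NFA has one initial state and no $\varepsilon$-transitions.

A \emph{transducer} has finitely many states, one initial state, a set of final
states, and transitions $p \xrightarrow{a \mid b} q$ with input $a$ and output
$b$ in $\Sigma \cup \{\varepsilon\}$. It \emph{computes $L$-successors} if the
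input-output pairs of its accepting runs are exactly the pairs $(u,v)$ such that
$v$ is the $L$-successor of $u$. It is \emph{unambiguous} if no two accepting
runs have the same input.

\paragraph{Landau's Function.}
Let $g(n)$ be the largest least common multiple of positive integers whose sum is
at most $n$. Landau~\cite{Landau03} proved that
\begin{equation}
  g(n) = e^{(1+o(1))\sqrt{n \ln n}}.
  \label{eq:landau}
\end{equation}

\section{The State Complexity of Smallest Words}

Fix a DFA $\A = (Q, \Sigma, {}\cdot{}, q_0, F)$ with $n$ states, and let
$L = L(\A)$. We begin by ignoring the letters and looking only at the lengths of
paths. For $\ell \ge 0$, let
\begin{equation*}
  E_\ell = \set{(p,q) \in Q \times Q}{q \in p \cdot \Sigma^\ell},
\end{equation*}
and let $N$ be the number of distinct relations among $E_0, E_1, E_2, \dots$

\begin{lemma}
  We have $N \le 2n^2 g(n)$.
  \label{lem:powers}
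\end{lemma}
\begin{proof}
  Choose a maximal family of pairwise vertex-disjoint simple cycles in the
  transition graph of $\A$, and let $P$ be the least common multiple of their
  lengths. These lengths sum to at most $n$, so $P \le g(n)$.

  A path of length $\ell \ge n$ contains a simple cycle. By maximality, it
  therefore visits one of the chosen cycles, and by going around that cycle we
  can lengthen the path by exactly $P$. Thus $E_\ell \subseteq E_{\ell+P}$ for
  all $\ell \ge n$. The chain
  \begin{equation*}
    E_n \subseteq E_{n+P} \subseteq \dots \subseteq E_{n+n^2P}
  \end{equation*}
  lists $n^2+1$ nonempty subsets of $Q \times Q$, so two consecutive ones are
  equal. Since $E_\ell$ determines $E_{\ell+1}$, no new relation appears after
  this repetition. Hence $N \le n + n^2P \le 2n^2 g(n)$.
\end{proof}

Next we describe the automaton for $S(L)$. For $q \in Q$ and $u \in \Sigma^*$,
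let
\begin{equation*}
  D(q,u) = \set{q \cdot v}{\abs{v} = \abs{u} \text{ and } v < u},
\end{equation*}
and abbreviate $D(q_0,u)$ to $D(u)$. A word of length $\abs{xy}$ is smaller than
$xy$ exactly when its prefix of length $\abs{x}$ is smaller than $x$, or when
this prefix equals $x$ and the rest is smaller than $y$. Therefore
\begin{equation}
  D(xy) = \bigl(D(x) \cdot \Sigma^{\abs{y}}\bigr) \cup D(q_0 \cdot x, y).
  \label{eq:split}
\end{equation}
Call the pair $(q_0 \cdot u, D(u))$ the \emph{profile} of $u$.
By~\eqref{eq:split}, the profile of $u$ and a letter $a$ determine the profile of
$ua$. Moreover, $u \in S(L)$ if and only if $q_0 \cdot u \in F$ and
$D(u) \cap F = \emptyset$. So the profiles are the states of a DFA for $S(L)$.
The next two lemmas count them.

\begin{lemma}
  The words of any fixed length have at most $n(n+1)$ distinct profiles.
  \label{lem:width}
\end{lemma}
\begin{proof}
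  If $\abs{u} = \abs{v}$ and $u < v$, then $D(u) \subseteq D(v)$. The second
  components thus form a chain of subsets of $Q$ and take at most $n+1$ values.
\end{proof}

\begin{lemma}
  Every profile is the profile of a word of length less than $n(n+1)N$.
  \label{lem:depth}
\end{lemma}
\begin{proof}
  Let $w$ be a shortest word with the given profile. To each of the $\abs{w}+1$
  factorizations $w = xz$, attach the triple
  \begin{equation*}
    \bigl(q_0 \cdot x,\ \ D(x) \cdot \Sigma^{\abs{z}},\ \ E_{\abs{z}}\bigr).
  \end{equation*}
  If $w = xyz$, then $D(x) \cdot \Sigma^{\abs{y}} \subseteq D(xy)$
  by~\eqref{eq:split}, and so
  $D(x) \cdot \Sigma^{\abs{yz}} \subseteq D(xy) \cdot \Sigma^{\abs{z}}$.
  Hence the middle entries form a chain, and at most $n(n+1)N$ distinct triples
  occur.

  Suppose that $\abs{w} \ge n(n+1)N$. Then two factorizations have the same
  triple, that is, $w = xyz$ with $y \ne \varepsilon$ and
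  \begin{equation*}
    q_0 \cdot x = q_0 \cdot xy, \qquad
    D(x) \cdot \Sigma^{\abs{yz}} = D(xy) \cdot \Sigma^{\abs{z}}, \qquad
    E_{\abs{yz}} = E_{\abs{z}}.
  \end{equation*}
  The first equation gives $q_0 \cdot xz = q_0 \cdot w$. The other two give
  $D(x) \cdot \Sigma^{\abs{z}} = D(x) \cdot \Sigma^{\abs{yz}}
  = D(xy) \cdot \Sigma^{\abs{z}}$. Applying~\eqref{eq:split} twice, we obtain
  \begin{equation*}
    D(xz)
    = \bigl(D(x) \cdot \Sigma^{\abs{z}}\bigr) \cup D(q_0 \cdot x, z)
    = \bigl(D(xy) \cdot \Sigma^{\abs{z}}\bigr) \cup D(q_0 \cdot xy, z)
    = D(w).
  \end{equation*}
  So the shorter word $xz$ has the same profile as $w$, a contradiction.
\end{proof}

The upper bound is now a matter of multiplying.

\begin{theorem}
  If $L$ has a DFA with $n$ states, then $S(L)$ has a DFA with at most
  $2n^4(n+1)^2 g(n)$ states.
  \label{thm:smallest-upper}
\end{theorem}
\begin{proof}
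  By Lemmas~\ref{lem:width} and~\ref{lem:depth}, there are at most
  $n^2(n+1)^2N$ profiles. Apply Lemma~\ref{lem:powers}.
\end{proof}

For the lower bound, we let membership of $1^\ell$ in $S(L)$ depend on many
divisibility conditions at once, as in~\cite{FleischerS20}. Put
$h(n) = n - 3 - \lfloor \sqrt{2n} \rfloor$.

\begin{theorem}
  For each $n \ge 7$, there is a language $L_n \subseteq \{0,1\}^*$ with an
  $n$-state DFA such that every NFA for $S(L_n)$ has at least $g(h(n))$ states.
  \label{thm:smallest-lower}
\end{theorem}
\begin{proof}
  Choose positive integers $m_1, \dots, m_k$ with sum at most $h(n)$ and least
  common multiple $P = g(h(n))$. We may take them to be distinct, and then
  $k \le \lfloor\sqrt{2n}\rfloor$. With the order $0 < 1$, let
  \begin{equation*}
    L_n = 1^* \cup \set{0^i 1^j}{1 \le i \le k,\ j \ge 1,\ m_i \nmid i+j}.
  \end{equation*}
  A DFA for $L_n$ uses one state for each of $\varepsilon, 0, \dots, 0^k$, one
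  state for $1^+$, a sink, and for each $i$ a cycle that stores the length of a
  word in $0^i1^+$ modulo $m_i$. These are $k + 3 + m_1 + \dots + m_k \le n$
  states, and unreachable states can be added to obtain exactly $n$.

  For $\ell > k$, we have $1^\ell \in S(L_n)$ if and only if none of the words
  $0^i1^{\ell-i}$ with $1 \le i \le k$ is in $L_n$, that is, if and only if
  $P \mid \ell$. Consider an NFA for $S(L_n)$ with $s$ states, and a multiple
  $\ell$ of $P$ that exceeds $k$ and $s$. An accepting run on $1^\ell$ contains a
  loop of length $r$ with $1 \le r \le s$. Then $1^{\ell+r}$ is accepted as well,
  so $P \mid r$ and $s \ge P$.
\end{proof}

Since $h(n)/n \to 1$, the two bounds meet by~\eqref{eq:landau}. They carry over
to $B(L)$, which is $S(L)$ for the opposite order on the letters.

\begin{corollary}
  Over all languages $L$ with an $n$-state DFA, the worst-case size of a smallest
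  DFA for $S(L)$ is $e^{(1+o(1))\sqrt{n \ln n}}$, and in particular
  $2^{\Theta(\sqrt{n \log n})}$. The same holds for NFA, and with $B(L)$ in place
  of $S(L)$.
\end{corollary}

\section{The State Complexity of Successors}

As in~\cite{FleischerS20}, we first treat words whose successor has the same
length, and then remove this restriction by padding.
For a DFA $\A = (Q, \Sigma, {}\cdot{}, q_0, F)$, let $R_\ell$ be the set of
states from which some word of length $\ell$ is accepted. Then
\begin{equation*}
  R_0 = F \quad\text{and}\quad R_{\ell+1} = \pre(R_\ell),
  \quad\text{where}\quad
  \pre(R) = \set{q \in Q}{(q \cdot \Sigma) \cap R \ne \emptyset}.
\end{equation*}
Since $E_\ell$ determines $R_\ell$, the family $\R = \set{R_\ell}{\ell \ge 0}$
has at most $2n^2g(n)$ members by Lemma~\ref{lem:powers}. Our transducer guesses
the set $R_\ell$ for the number $\ell$ of letters that remain to be read.

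\begin{theorem}
  If $L$ has a DFA with $n$ states, then there is an unambiguous transducer with
  at most $4n^4g(n)+1$ states whose input-output pairs are exactly the pairs
  $(u,v)$ such that $v$ is the $L$-successor of $u$ and $\abs{u} = \abs{v}$.
  \label{thm:same-length}
\end{theorem}
\begin{proof}
  The states are the tuples
  $(p,q,e,R) \in Q \times Q \times \{0,1\} \times \R$, together with an initial
  state that has a transition labeled $\varepsilon \mid \varepsilon$ to each
  $(q_0,q_0,0,R)$. The final states are the tuples $(p,q,1,F)$ with $q \in F$.
  For $a,b \in \Sigma$ and $R \in \R$, there is a transition
  \begin{equation*}
    (p,\, q,\, e,\, \pre(R)) \xrightarrow{a \mid b}
    (p \cdot a,\, q \cdot b,\, e',\, R)
  \end{equation*}
  in each of the following cases, where $c$ ranges over $\Sigma$:
  \begin{enumerate}[label=(\roman*)]
    \item $e = e' = 0$ and $a = b$;
    \item\label{case:split} $e = 0$, $e' = 1$, $a < b$, and $p \cdot c \notin R$
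      whenever $a < c < b$;
    \item\label{case:after} $e = e' = 1$, $p \cdot c \notin R$ whenever $c > a$,
      and $q \cdot c \notin R$ whenever $c < b$.
  \end{enumerate}

  Consider an accepting run with input $u = a_1 \cdots a_m$ and output
  $v = b_1 \cdots b_m$. The first two components simulate $\A$ on $u$ and on $v$,
  so $v \in L$. The third component switches to $1$ at the first position $d$
  where $u$ and $v$ differ, and $a_d < b_d$. The last component ends in $R_0$, so
  by backward induction it equals $R_{m-i}$ after $i$ letters. Thus a pair
  $(u,v)$ can be accepted only if $\abs{u} = \abs{v}$, $u < v$ and $v \in L$, and
  each such pair has exactly one candidate for an accepting run.

  It remains to see when this candidate passes the tests in~\ref{case:split}
  and~\ref{case:after}. The words strictly between $u$ and $v$ are the words of
  length $m$ that have one of the prefixes
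  \begin{alignat*}{2}
    & a_1 \cdots a_{d-1}\,c &\qquad& \text{with } a_d < c < b_d, \\
    & a_1 \cdots a_{i-1}\,c && \text{with } i > d \text{ and } c > a_i, \\
    & b_1 \cdots b_{i-1}\,c && \text{with } i > d \text{ and } c < b_i.
  \end{alignat*}
  A prefix $x$ extends to a word of length $m$ in $L$ if and only if
  $q_0 \cdot x \in R_{m-\abs{x}}$. So the tests say precisely that no word of $L$
  lies strictly between $u$ and $v$, that is, that $v$ is the $L$-successor
  of~$u$. Since $u$ determines $v$, the transducer is unambiguous.
\end{proof}

To handle a longer successor, we pad the input until the two lengths agree.

\begin{theorem}
  If $L$ has a DFA with $n$ states, then $L$-successors are computed by an
  unambiguous transducer with at most $4(n+2)^4g(n+2)+1$ states.
  \label{thm:successor-upper}
\end{theorem}
\begin{proof}
  Let $\pad$ be a new letter, smaller than all letters of $\Sigma$, and let
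  $L' = \pad^*L$. We obtain a DFA for $L'$ by adding two states. One is a new
  initial state $\iota$, which is final if $q_0$ is, and which satisfies
  $\iota \cdot \pad = \iota$ and $\iota \cdot a = q_0 \cdot a$ for
  $a \in \Sigma$. The other is a sink that receives all remaining
  $\pad$-transitions.

  Let $u,v \in \Sigma^*$ with $\abs{u} \le \abs{v}$. On the words over $\Sigma$
  of length at most $\abs{v}$, the map $w \mapsto \pad^{\abs{v}-\abs{w}}w$ is
  strictly increasing, and it maps those in $L$ onto the words of length
  $\abs{v}$ in $L'$. Hence $v$ is the $L$-successor of $u$ if and only if $v$ is
  the $L'$-successor of $\pad^{\abs{v}-\abs{u}}u$.

  Take the transducer for $L'$ from Theorem~\ref{thm:same-length}. Delete the
  transitions that output $\pad$, and those that read $\pad$ in a state whose
  first component is not $\iota$. This leaves exactly the accepting runs with
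  input in $\pad^*\Sigma^*$ and output in $\Sigma^*$. By the previous paragraph,
  there is one such run for each $u \in \Sigma^*$ that has an $L$-successor $v$,
  with input $\pad^{\abs{v}-\abs{u}}u$ and output $v$, and there are no others.
  Replacing each input label $\pad$ by $\varepsilon$ gives the required
  transducer.
\end{proof}

The lower bound needs no new example, because a transducer for successors
contains an automaton for smallest words.

\begin{theorem}
  If a transducer with $s$ states computes $L$-successors, then $S(L)$ has an NFA
  with at most $s+1$ states. In particular, for $n \ge 7$, every transducer
  computing $L_n$-successors has at least $g(h(n))-1$ states.
  \label{thm:successor-lower}
\end{theorem}
\begin{proof}
  Let $a$ be the largest letter. The $L$-successor of $a^\ell$, if it exists, is
  the smallest word of $L$ that is longer than $\ell$. Hence the $L$-successors
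  of the words in $a^*$ are exactly the nonempty words of $S(L)$.
  Keep only the transitions with input $a$ or $\varepsilon$, and label each of
  them by its output. The result is an automaton with $\varepsilon$-transitions
  for $S(L) \setminus \{\varepsilon\}$. Removing these transitions costs no
  states, and one new initial state suffices to add the empty word if necessary.
  The second claim follows from Theorem~\ref{thm:smallest-lower}.
\end{proof}

Together with~\eqref{eq:landau}, the last two theorems complete the proof of the
bounds of Fleischer and Shallit.

\begin{corollary}
  Over all languages $L$ with an $n$-state DFA, the worst-case size of a smallest
  unambiguous transducer computing $L$-successors is
  $e^{(1+o(1))\sqrt{n \ln n}}$, and in particular $2^{\Theta(\sqrt{n \log n})}$.
  The upper bound does not depend on the alphabet. The lower bound holds over two
  letters, and also for ambiguous transducers.
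\end{corollary}

\end{document}
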